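\documentclass[reprint,nofootinbib,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\RG}{R_{\text{GV}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Chiral Modes and the Stability Threshold of Giant Superfluid Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rapidly rotating superfluid can form a giant vortex (GV), an irrotational annulus with winding number $L\gg1$. Its chiral modes are known for a narrow annulus, under the assumption that the state is stable. We obtain their dispersion relation at finite width, with two-sided error bounds, for general equations of state and traps. We then determine the stability threshold in the Gross-Pitaevskii equation with a hard wall, keeping the quantum pressure. As $L\to\infty$, the GV is nonlinearly stable when the radius of the hole exceeds $\sqrt{2/3}$ times that of the trap, and growing modes appear arbitrarily close to this value. For $N$ particles with coupling $g$ the critical winding is $L_c\simeq1.83\sqrt{gN}$, parametrically below the earlier estimate $gN/2\pi$. Throughout the stable range, the exact frequencies of the chiral modes converge to those of the effective theory.
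\end{abstract}

\maketitle

\section{Introduction}

A superfluid carries angular momentum in quantized vortices. Under fast enough rotation in an anharmonic trap, all the vortices collect in a central hole, around which the fluid circulates with a large winding number $L$. This is the giant vortex (GV)~\cite{FB,FJS}. Supersonic rings approaching this regime have been produced in atomic gases~\cite{Guo}.

Cuomo, Komargodski and Zhong~\cite{CKZ} showed that the lightest excitations of a narrow GV are chiral (see also~\cite{Zhong}, and~\cite{Cozzini} for earlier work on quartic traps). For an annulus of width $\delta$ in a hard trap of radius $R$, their effective field theory (EFT) gives
\begin{equation}\label{old}
\omega_n=\Omega_R\Big[n+\alpha_P\sqrt{\delta/R}\,|n|+O(\delta/R)\Big].
\end{equation}
Here $n$ is the angular momentum of the mode, $\Omega_R=L/R^2$, and $\alpha_P$ depends on the equation of state. We set $\hbar=m=1$. A similar formula holds in smooth traps. The stability of the GV, and hence the range of these formulas, was left open. For $N$ particles with coupling $g$, the range was estimated to be $L\gtrsim gN/2\pi$.

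In this paper we remove the narrow limit and find the stability threshold in the hard trap. At finite width, in hard and smooth traps alike, the EFT gives
\begin{equation}\label{new}
\omega_n\simeq n\av{\Omega}+|n|\sqrt{\av{c^2/r^2}-\av{\Omega^2}+\av{\Omega}^2}\,,
\end{equation}
with an error that we bound explicitly. Here $\Omega(r)$ and $c(r)$ are the local angular velocity and sound speed, and the averages are weighted by the compressibility.

Our main result concerns the full Gross-Pitaevskii (GP) equation in a hard trap. We prove that, as the coupling is raised from zero, the GV first loses stability at
\begin{equation}\label{main}
\frac{(gN)_c}{L^2}\longrightarrow\pi\Big(\frac12-\ln\frac32\Big),\qquad L\to\infty .
\end{equation}
At this point the radius of the hole is $\RG=\sqrt{2/3}\,R$. We also prove that the EFT gives the correct chiral frequencies all the way to the threshold. Stable chiral modes therefore exist down to $L\simeq1.83\sqrt{gN}$.

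The threshold has a simple meaning. In the frame rotating with the inner edge of the annulus, the fluid at the wall becomes sonic exactly at $\RG^2=2R^2/3$. The difficulty is that the density, and with it the sound speed, drops to zero both in the hole and at the wall. The flow is supersonic in those regions, and the quantum pressure must be shown to stabilize it.

Earlier rigorous work concerns the ground state, whose bulk becomes free of vortices at $L\sim gN/\ln(gN)$~\cite{CRY,CPRY}. A recent numerical phase diagram is given in~\cite{PK}. Equation~\eqref{main} shows that the GV survives far below this transition as a metastable state. Local stability in a hard trap was studied numerically in~\cite{Josserand}. The instabilities of vortices with small winding were analyzed by numerical and WKB methods in~\cite{GC,Patrick}. The EFT of the GP model also describes a potential vortex in shallow water, whose resonant instabilities were studied in~\cite{Tophoj,Mougel}.

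We first describe the GV and derive~\eqref{new}. We then state the results for the GP equation and establish stability and its loss. The longer estimates are in the Appendix.

\section{The Giant Vortex}

The EFT has Lagrangian $P(X)$, where $P$ is the pressure and $X=\partial_t\phi-V(r)-\frac12(\nabla\phi)^2$~\cite{SW}. The GV is the solution $\phi=\mu t-L\theta$, on which
\begin{equation}
\begin{gathered}
X=\mu-V-\frac{L^2}{2r^2},\qquad \Omega(r)=\frac{L}{r^2},\\
\rho=P_X,\qquad c^2=P_X/P_{XX}.
\end{gathered}
\end{equation}
We assume $P_{XX}>0$, with power-law behavior $P\propto X^q$, $q>1$, at small $X$. The fluid fills a single annulus. Its inner edge is free, meaning that $X$ has a simple zero there. Its outer edge is either free or a hard wall. In the hard trap we set $V=0$ and $R=1$, and define
\begin{equation}\label{udef}
u=\RG^2=L^2/2\mu .
\end{equation}

The microscopic model that we use is the GP equation in the unit disc,
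\begin{equation}\label{GP}
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+\tfrac g2|\Psi|^2\Psi,\qquad \Psi|_{r=1}=0 .
\end{equation}
Its EFT has $P=X^2/g$. The GV is $\Psi=g^{-1/2}f(r)e^{iL\theta-i\mu t}$ with $f>0$. From now on $x=\ln r$, and primes denote $x$ derivatives. The profile obeys
\begin{equation}\label{profile}
f''=(\sigma-w)f,\quad \sigma=r^2f^2,\quad w=2\mu r^2-L^2 .
\end{equation}
We keep~\eqref{udef} as the definition of $u$ and $\RG$. We write $x_0=\ln\RG$ for the zero of $w$, and $w_R=2\mu-L^2$ for its value at the wall.

There is a unique positive solution whenever $2\mu$ exceeds the linear eigenvalue $j_{L,1}^2>L^2$~\cite{BO}. Since $f$ is a positive zero mode of $-\partial_x^2+\sigma-w$, the linearized operator $-\partial_x^2+3\sigma-w$ has a positive inverse. Hence $f$ is smooth and increasing in $\mu$. At fixed $L$ we may label the solutions by $\mu$, by $u$, or by $gN=2\pi\int\sigma\,dx$.

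We need two properties of the profile, both proved in the Appendix. First, for all $L$ and $\mu$,
\begin{equation}\label{P1}
f^2\le w_R,\qquad p\equiv f'/f\ \text{ is decreasing}.
\end{equation}
Second, let $L\to\infty$ with $w_R^2\ge L^3/2$ and $w_R/L^2$ bounded. Put $\ell=L^{-3/5}$ and $z=|x|\sqrt{w_R/2}$. Then
\begin{equation}\label{P2}
\frac{\sigma}{w\tanh^2z}\to1\quad\text{uniformly on }[x_0+\ell,0),
\end{equation}
and $f/\sqrt{w_R}\to\tanh z$ in $C^1$ on bounded ranges of $z$. At fixed $u$ this gives the Thomas-Fermi relation
\begin{equation}\label{number}
gN/L^2\to\pi\left(1/u-1+\ln u\right).
\end{equation}

\section{Fluctuation Spectrum: Generic \texorpdfstring{$P(X)$}{P(X)} Model at Finite Width}

Consider a phase fluctuation $\beta(x)e^{in(\theta-\nu t)}$ with $n\ge1$ and frequency $\omega=n\nu$. The linearized equation is
\begin{equation}\label{wave}
(\rho\beta')'=n^2\rho(1-M^2)\beta,\qquad M=\frac{r(\Omega-\nu)}{c},
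\end{equation}
with $\rho\beta'=0$ at both edges. The function $M$ is the Mach number in the frame rotating at angular velocity $\nu$. Equation~\eqref{wave} says that $\beta$ is a zero mode of
\begin{equation}\label{QE}
Q^{\text{EFT}}_n(\nu)=\int dx\,\rho\left[\frac{|\beta'|^2}{n^2}+(1-M^2)|\beta|^2\right].
\end{equation}
At distance $d$ from a free edge, $\rho\propto d^{q-1}$ and $M^2=O(1/d)$. The $M^2$ term is thus a compact perturbation, and~\eqref{QE} has discrete spectrum with a nodeless ground state.

Let $I_n$ be the set of $\nu$ for which~\eqref{QE} is positive definite. For each $\beta$, the form is a concave quadratic polynomial in $\nu$. If $I_n$ is nonempty, it is therefore an interval $(\nu_n^-,\nu_n^+)$, and each of these polynomials has real roots outside $I_n$. All frequencies at this $n$ are then real. At the two endpoints the zero mode is the nodeless ground state. These are the chiral modes:
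\begin{equation}\label{chiral}
\omega_n=n\nu_n^+,\qquad \omega_{-n}=-n\nu_n^- .
\end{equation}

To locate the endpoints, let $\av{\cdot}$ denote the average with weight $P_{XX}\,r\,dr$, and define
\begin{equation}
C^2=\av{c^2/r^2},\qquad S^2=C^2-\av{\Omega^2}+\av\Omega^2 .
\end{equation}
The mean square Mach number is
\begin{equation}
\overline{M^2}\equiv\frac{\int\rho M^2dx}{\int\rho\,dx}=1-\frac{S^2-(\nu-\av\Omega)^2}{C^2}.
\end{equation}
The trial function $\beta=1$ shows that $(\nu-\av\Omega)^2<S^2$ on $I_n$.

For the opposite bound, let $G(x)=\int^x\rho\,(M^2-\overline{M^2})\,dx$, integrated from the inner edge. It vanishes at both edges. Integration by parts gives, for real $\beta$,
\begin{equation}
Q_n^{\text{EFT}}=\int dx\left[\frac{\rho\beta'^2}{n^2}+2G\beta\beta'+(1-\overline{M^2})\rho\beta^2\right].
\end{equation}
Let $\Delta$ be the supremum of $|G|/\rho$ over the annulus and over $|\nu-\av\Omega|\le S$. The integrand is positive definite when $1-\overline{M^2}>n^2\Delta^2$. For either sign of $n$, and whenever $n^2\Delta^2C^2<S^2$, we conclude that
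\begin{equation}\label{bounds}
\sqrt{S^2-n^2\Delta^2C^2}\ \le\ \frac{\omega_n-n\av\Omega}{|n|}\ \le\ S .
\end{equation}
This is the precise form of~\eqref{new}. The limiting velocities $\av\Omega\pm S$ are the analogs of the hydrodynamic sound velocities of a moving condensate in a lattice~\cite{MPS}.

For a narrow annulus $\Delta=O(\delta/R)$, because $G$ is an integral across the width. In a hard trap we can be more explicit. There $\rho M^2=\rho'(\nu/\Omega-1)^2$ and $\rho$ is increasing, so
\begin{equation}
\Delta\le\max\left\{\sup(\nu/\Omega-1)^2,\ \ln(R/\RG)\right\}.
\end{equation}
At fixed $n$ the error in~\eqref{new} is then $O(\Omega_R(\delta/R)^{5/2})$, compared with $O(\Omega_R\delta/R)$ in~\eqref{old}.

The results of~\cite{CKZ} follow by expansion. In the notation of that work $\av{c^2}=\alpha_P^2\mu_{\text{eff}}$, where $\mu_{\text{eff}}=\max X$. In a narrow hard trap $\mu_{\text{eff}}\simeq\Omega_R^2R\delta$, and integration by parts gives $\av{R-r}\simeq\alpha_P^2\delta$. We recover~\eqref{old} together with its next term:
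\begin{equation}
\frac{\omega_n}{\Omega_R}=n+\alpha_P\sqrt{\frac\delta R}\,|n|+2\alpha_P^2\frac\delta R\,n+O\Big(\frac{\delta^{3/2}}{R^{3/2}}\Big).
\end{equation}
In a narrow smooth trap $X\simeq\mu_{\text{eff}}[1-(r-R)^2/\delta^2]$, with $\mu_{\text{eff}}=2(\gamma_V\Omega_R\delta)^2$. Now $\av{(r-R)^2}\simeq\alpha_P^2\delta^2/2$, which gives the known value $S\simeq\alpha_P\sqrt{2(\gamma_V^2-1)}\,\Omega_R\delta/R$.

For the GP model in a hard trap, the averages are elementary at every width. With $\lambda=\ln(1/u)/(1-u)$,
\begin{equation}\label{GPexplicit}
\av\Omega=\lambda\,\Omega_R,\qquad S=\Omega_R\sqrt{\lambda^2+\frac{\lambda-3}{2u}}\,.
\end{equation}
At $u=2/3$ the limiting velocities are $(1.22\pm0.38)\Omega_R$, whereas~\eqref{old} would give $(1\pm0.30)\Omega_R$.

We next vary $n$. A zero mode of~\eqref{wave} is never constant, since $M^2$ tends to $0$ or $\infty$ at a free edge. Raising $n$ therefore makes~\eqref{QE} negative on it, and $I_n$ shrinks strictly at both ends. Hence $\omega_{n+n'}<\omega_n+\omega_{n'}$ for $n,n'$ of equal sign, as long as these modes exist. This ordering was found perturbatively in~\cite{CKZ}. We see that in the EFT it holds at any width.

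If $|M|\le1$ everywhere in some frame, that frame lies in every $I_n$. This subsonic criterion is familiar from shallow water theory~\cite{Ripa}. Since $c$ vanishes at the inner edge, the only candidate is
\begin{equation}
\nu_0=\Omega(\RG).
\end{equation}
For $P\propto X^q$ in a hard trap, this frame has $M^2=2(q-1)(r^2/\RG^2-1)$. The criterion becomes
\begin{equation}\label{poly}
u\ge\frac{2q-2}{2q-1},
\end{equation}
which is $u\ge2/3$ for the GP model. However, it involves arbitrarily large $n$, beyond the cutoff of the EFT. To decide stability we must return to~\eqref{GP}.

\section{Fluctuation Spectrum: Gross-Pitaevskii Model with Quantum Pressure}

Let $H$ and $J$ be the energy and angular momentum. For every $\nu$, the GV is a critical point of the conserved functional
\begin{equation}
K_\nu=H-\mu N-\nu(J-LN).
\end{equation}
We call the GV \emph{stable} if, for some $\nu$, the Hessian of $K_\nu$ is positive apart from the zero mode of phase rotations. The Hessian has discrete spectrum, so it is then coercive in $H^1$ transverse to that mode. A stable GV is thus a strict local minimum of $K_\nu$, up to a phase. By conservation of $K_\nu$, solutions of~\eqref{GP} that start close to it remain close, up to a phase, for all time.

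The Hessian is diagonal in angular harmonics. In the axisymmetric sector, the perturbation $f\to f(1+\alpha+i\varphi)$ gives $\int f^2(\alpha'^2+2\sigma\alpha^2+\varphi'^2)dx$. This vanishes only on the phase mode. For $n\ge1$ we take
\begin{equation}
f\to f\left[1+\alpha(x)\cos n\theta+\frac in\beta(x)\sin n\theta\right].
\end{equation}
The other polarization is a rotated copy of this one. Using~\eqref{profile}, the second-order term of $K_\nu$ is $\frac{\pi}{2g}Q_n$, where
\begin{equation}\label{Q}
\begin{split}
Q_n(\nu)=\int_{-\infty}^0dx\,f^2\Big[&\alpha'^2+n^2\alpha^2+\beta^2+\frac{\beta'^2}{n^2}\\
&+2\sigma\alpha^2+4U\alpha\beta\Big]
\end{split}
\end{equation}
and $U=L-\nu r^2$. The first two terms are the quantum pressure. If we drop them, set $\sigma=w$ and minimize over $\alpha$, we obtain a multiple of~\eqref{QE} with $M^2=2U^2/w$.

In terms of $\psi_\pm=f(\beta/n\pm\alpha)$,
\begin{equation}\label{BdG}
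\begin{gathered}
2Q_n=\int dx\Big[\sum_\pm\left(\psi_\pm'^2+\mathcal V_\pm\psi_\pm^2\right)-2\sigma\psi_+\psi_-\Big],\\
\mathcal V_\pm=(L\pm n)^2+2\sigma-2(\mu\pm n\nu)r^2 .
\end{gathered}
\end{equation}
The zero-mode equations are the Bogoliubov equations at $\omega=n\nu$. Let $e_n(\nu)$ be the lowest eigenvalue of~\eqref{BdG} with the measure $r\,dr$. The coupling of $\psi_+$ to $\psi_-$ is negative, so the ground state is positive and nondegenerate. Thus $e_n$ is analytic in $\nu$. It is also concave, and it tends to $-\infty$ as $|\nu|\to\infty$.

As before, the endpoints of the interval $e_n>0$ define the chiral frequencies through~\eqref{chiral}. If this interval is nonempty, all frequencies at this $n$ are real. Indeed, a mode with nonreal frequency has $\int(|\psi_+|^2-|\psi_-|^2)\,r\,dr=0$, so the Hermitian extension of $Q_n(\nu)$ vanishes on it for every real $\nu$.

We can now state our results. Fix any $0<u_2<2/3<u_1<1$.
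\begin{itemize}
\item[(A)] For all sufficiently large $L$, every GV with $u\ge u_1$ is stable.
\item[(B)] For all sufficiently large $L$, the GV with $u=u_2$ is not a local minimum of $H$ at fixed $N$ and $J$. Moreover, there is an open interval of $u$ inside $(u_2,u_1)$ on which the GV has an exponentially growing mode.
\item[(C)] Fix $n$ and $u$ such that $I_n$ is nonempty in the EFT. This includes every $n$ when $2/3\le u<1$. As $L\to\infty$, the exact values of $\omega_{\pm n}/\Omega_R$ converge to their EFT values.
\end{itemize}
Statements (A) and (B), together with~\eqref{number}, give~\eqref{main}. The limit is the same whether $(gN)_c$ is defined by the first loss of stability or by the first growing mode. Statement (C), proved in the Appendix, shows that~\eqref{bounds} and~\eqref{GPexplicit} describe the actual GP spectrum at large $L$.

\section{Stability of the Giant Vortex}

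To prove (A) we must find one $\nu$ for which all the $Q_n$ are positive. We work with smooth $\alpha,\beta$ of compact support in $x<0$, which are dense in the energy space. The range $w_R^2\le L^3/2$, which includes weak coupling, is treated in the Appendix. Here we assume
\begin{equation}
w_R^2>L^3/2,\qquad 2w_R/L^2\le M_1^2<1,
\end{equation}
where $M_1^2=2(1/u_1-1)$. We choose $\nu=\nu_0=2\mu/L$, so that $U=-w/L$. We split~\eqref{Q} into three regions and show that each contributes a nonnegative amount.

\emph{The hole.} Here we use a stream function, a device from the study of vortex-free ground states~\cite{AJR,CRY,CD}. Let
\begin{equation}\label{F}
F(x)=2\int_{-\infty}^xf^2U\,dx .
\end{equation}
If $F(x_1)=0$, the last term of~\eqref{Q} on $x<x_1$ integrates by parts to $-2F(\alpha'\beta+\alpha\beta')$. This region therefore contributes at least
\begin{equation}\label{hole}
\int_{-\infty}^{x_1}dx\,(f^2-|F|)\Big[\alpha'^2+\beta^2+n^2\alpha^2+\frac{\beta'^2}{n^2}\Big].
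\end{equation}

To bound $F$, we use $p'=\sigma-w-p^2$. For any $\nu$, the difference $y=p-U$ satisfies
\begin{equation}\label{ric}
y'+(p+U)y=\sigma+r^2\left[2\nu(L+1)-2\mu-\nu^2r^2\right].
\end{equation}
For $x\le x_0$ we have $r^2\le L/\nu_0$, so the bracket is at least
\begin{equation}\label{bracket}
2\nu-L(\nu_0-\nu)^2/\nu_0 .
\end{equation}
This is positive for $\nu=\nu_0$. The integrating factor of~\eqref{ric} vanishes like $r^{2L}$ at the origin, where $y$ is bounded. Hence $p>U\ge0$ for $x\le x_0$. Multiplying by $2f^2$ and integrating gives
\begin{equation}\label{Fbound}
0<F<f^2\qquad(x\le x_0).
\end{equation}

Equation~\eqref{profile} also gives
\begin{equation}\label{Fid}
\frac L2F=ff'-\int_{-\infty}^x(f'^2+\sigma f^2)\,dx .
\end{equation}
Thus $F(0)<0$, and $F$ has a first zero $x_1\in(x_0,0)$. By~\eqref{Fid}, $f'>0$ for $x\le x_1$. Between $x_0$ and $x_1$ the function $F$ decreases while $f$ increases. So~\eqref{Fbound} extends to all $x<x_1$, and~\eqref{hole} is nonnegative.

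\emph{The wall.} Let $T=\tanh z$, and define
\begin{equation}\label{qM}
q_M=T^2\Big[\alpha_z^2+k^2\alpha^2+4T^2\alpha^2+\beta^2+\frac{\beta_z^2}{k^2}-4M\alpha\beta\Big].
\end{equation}
This describes uniform flow at Mach number $M$ along a flat wall. In the Appendix we prove that, for $0\le M<1$ and all sufficiently large $\Lambda$,
\begin{equation}\label{wall}
\int_0^\Lambda q_M\,dz\ge0\quad\text{for all }k,\alpha,\beta .
\end{equation}
No boundary condition is imposed at $z=\Lambda$. Anglin's computation of the wall mode indicated that a flat wall does not lower the critical velocity~\cite{Anglin} (see also~\cite{PF}). Inequality~\eqref{wall} is the local version that we need.

Choose $M\in(M_1,1)$, and then $\Lambda$ such that~\eqref{wall} holds and $\tanh\Lambda>M$. Let $k_0=\sqrt{w_R/2}$ and $x_2=-\Lambda/k_0$. By~\eqref{P2}, on $[x_2,0)$ both $f^2$ and $\sigma$ equal $w_RT^2$ up to a relative error $\eta\to0$. Also $|U|\le M_1k_0$ there. For large $L$ we have $M_1(1+\eta)\le M(1-\eta)^2$. The integrand of~\eqref{Q} is then at least $(1-\eta)^2w_Rq_M$, evaluated on $(k_0|\alpha|,|\beta|)$ with $k=n/k_0$. The wall region is therefore nonnegative, uniformly in $n$. Since $f'<0$ in this region, we have $x_1<x_2$.

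\emph{The bulk.} On $[x_1,x_2]$ it suffices to prove $\sigma>2U^2$, since then $2\sigma\alpha^2+4U\alpha\beta+\beta^2\ge0$. Equivalently, we need $f>f_0$, where
\begin{equation}
f_0=\sqrt2\,(\nu_0r-L/r),\qquad f_0''=f_0 .
\end{equation}
This holds at $x_0$, where $f_0=0$. It holds at $x_2$ for large $L$, because there $2U^2\le M_1^2w_R$ while $\sigma/w_R\to\tanh^2\Lambda$. Suppose that $f_0/f$ has a maximum of value at least $1$ in between. At that point $\sigma\le2w^2/L^2\le w$, so
\begin{equation}
\left(f^2(f_0/f)'\right)'=ff_0\,(1+w-\sigma)>0 .
\end{equation}
This is impossible at a maximum.

We conclude that $Q_n\ge0$. In addition, \eqref{hole} bounds $Q_n$ from below by a positive multiple of $\int(\psi_+^2+\psi_-^2)dx$ over a compact interval in the hole. This bound extends to the whole energy space. A zero mode would vanish on that interval, and hence everywhere, since it solves a linear system of ordinary differential equations. This proves (A).

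\section{Loss of Stability}

We now prove (B). Take $u=u_2$, and let $M=U\sqrt{2/w}$ be the EFT Mach number. In the frame $\nu_0$ we have $M<-1$ near the wall. Choose $\nu_*/L$ slightly below $\nu_0/L$, so that this remains true. In the frame $\nu_*$ we also have $M\to+\infty$ at the inner edge.

Take two smooth bumps $\beta_\pm$ inside the annulus, supported where $\pm M<-1$, and set $\alpha_\pm=\pm\beta_\pm/\sqrt{2w}$. By~\eqref{P2}, at fixed $n$,
\begin{equation}
\frac{Q_n(\nu_*)}{L^2}\to\int dx\Big(\frac1u-\frac1{r^2}\Big)\Big[2(1\pm M)\beta_\pm^2+\frac{\beta_\pm'^2}{n^2}\Big].
\end{equation}
Fix $n$ so large that both limits are negative, and then take $L$ large. The form is linear in $\nu$, with
\begin{equation}\label{slope}
\partial_\nu Q_n=-4\int\sigma\alpha\beta\,dx .
\end{equation}
The $+$ pair therefore makes $Q_n$ negative for all $\nu\ge\nu_*$, and the $-$ pair does so for all $\nu\le\nu_*$. Thus $e_n(\nu)<0$ for every $\nu$.

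The two pairs have disjoint supports. We can add them with amplitudes for which~\eqref{slope} vanishes, and $Q_n$ remains negative. A perturbation of size $\varepsilon$ in this direction has $J=LN$ exactly. Multiplying $\Psi$ by a factor $1+O(\varepsilon^2)$ restores $N$. The energy then changes by $\frac\pi{2g}\varepsilon^2Q_n+O(\varepsilon^3)<0$ at fixed $N$ and $J$.

It remains to find a growing mode. At these fixed $n$ and $L$, the function $E(u)=\max_\nu e_n(\nu;u)$ is continuous. It is negative at $u_2$, and it is positive at $u_1$ by (A). Let $\bar u$ be the supremum of those $u<u_1$ for which $E(u)<0$. Then $E(\bar u)=0$, so $e_n(\bar\nu;\bar u)=0$ for some real $\bar\nu$.

Because the eigenvalue is nondegenerate, it continues analytically to complex $\nu$ near $\bar\nu$, and the continuation is continuous in $u$. It does not vanish identically in $\nu$. By Rouch\'e's theorem, it has a zero near $\bar\nu$ for every $u$ near $\bar u$. That zero cannot be real when $E(u)<0$, which holds on an open set accumulating at $\bar u$. On this set the Bogoliubov equations have a complex conjugate pair of frequencies, one of which describes a growing mode. This proves (B).

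\section{Discussion and Outlook}

We have obtained the chiral dispersion relation~\eqref{bounds} at finite width, and the sharp stability threshold~\eqref{main} of the GP giant vortex in a hard trap. The earlier estimate $L\gtrsim gN/2\pi$ corresponds to widths $\delta/R\lesssim L^{-1/2}$. In fact the GV is stable up to $\delta/R=1-\sqrt{2/3}\simeq0.18$. In most of this range it is not the ground state, so it would have to be prepared, for example by phase imprinting.

Our results have several limitations. We have not determined the rate of convergence in~\eqref{main}. Statement (B) locates the first instability, but it gives no growth rate, and it allows windows of real spectrum at smaller $u$. The analysis is at the mean-field level and does not address decay by tunneling or thermal activation.

For smooth traps and other equations of state we have worked only within the EFT. A smooth trap has two free edges with different angular velocities, so no frame is subsonic everywhere. This is the setting of the Papaloizou-Pringle instability of fluid tori~\cite{PP}. It would be useful to know how steep a wall must be for~\eqref{main} to apply, and whether~\eqref{poly} is the true threshold in other microscopic models.

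\onecolumngrid

\section*{Appendix}

\subsection{The density profile}

At the maximum of $f$ we have $\sigma\le w$, and so $f^2\le2\mu-L^2/r^2\le w_R$. To see that $p$ decreases, differentiate $p'=\sigma-w-p^2$. This gives
\begin{equation}
(f^2p')'=2\sigma h,\qquad h\equiv f^2(1+p)-2\mu,\qquad h'=f^2\left[2p(1+p)+p'\right].
\end{equation}
Near the origin $p=L-\mu r^2/(L+1)+O(r^4)$, so $p'<0$ there. Suppose that $p'$ has a first zero. At that point $h\ge0$, which requires $p>0$ because $f^2<2\mu$. Then $h'>0$, and just beyond this point $h$, $p'$ and $p$ are all positive. The equations above preserve these three inequalities up to the wall. So $f$ increases up to the wall, contradicting the boundary condition. This proves~\eqref{P1}.

For~\eqref{P2}, take any sequence of points $x_L\in[x_0+\ell,0)$. Let $r_L$ and $w_L$ be the values of $r$ and $w$ there, and set
\begin{equation}
\Phi(\zeta)=\frac{r_L}{\sqrt{w_L}}\,f\Big(x_L-\zeta\sqrt{2/w_L}\Big),\qquad
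\Phi_{\zeta\zeta}=2\Big(\frac{r^2}{r_L^2}\Phi^2-\frac{w}{w_L}\Big)\Phi .
\end{equation}
We have $w_L\ge2L^2\ell$ and $w'=O(L^2)$, so $w'/w_L^{3/2}=O(L^{-1/10})$. Both coefficients therefore tend to $1$ on bounded ranges of $\zeta$. No subsequence of $\Phi$ can tend to zero locally uniformly. If it did, we would have $\Phi_{\zeta\zeta}\le-\Phi$ on an interval longer than $\pi$, which forces a zero. After passing to a subsequence, there are two cases.

Suppose first that the wall stays at bounded $\zeta$. Then $w_L/w_R\to1$, and $\Phi$ is bounded by~\eqref{P1}. Along a subsequence it converges locally in $C^1$ to a bounded positive solution of $\Phi_{\zeta\zeta}=2(\Phi^2-1)\Phi$ on a half-line, vanishing at the end. The first integral shows that this solution is $\tanh z$. The $C^1$ convergence gives $\Phi/\tanh z\to1$ up to the wall.

Suppose instead that the wall recedes to infinity, so that $\tanh z\to1$ at $x_L$. The functions $\Phi$ are locally bounded, since the cubic term makes a sufficiently large solution blow up within unit distance. Any limit is a positive solution on the whole line. It cannot exceed $1$, since it would then blow up at finite $\zeta$. It is therefore concave and bounded, hence equal to $1$. This proves~\eqref{P2}. By~\eqref{P1} and~\eqref{P2}, $f$ is increasing on $x<x_0+\ell$. That region thus contributes $O(L^2\ell)$ to $gN$, and~\eqref{number} follows.

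\subsection{The wall inequality}

We first treat the sonic case $M=1$. Define
\begin{equation}
\alpha_0=\frac12\Big(1+\frac{z(1-T^2)}{T}\Big),\qquad j=\frac{T-z(1-T^2)}{2}.
\end{equation}
Direct differentiation gives
\begin{equation}
-(T^2\alpha_{0,z})_z+4T^4\alpha_0=2T^2,\qquad j_z=2T^2\alpha_0-T^2 .
\end{equation}
Substituting $\alpha=\alpha_0\chi$ in~\eqref{qM} and using these two relations, we find
\begin{equation}\label{sos}
q_1=T^2\Big[\alpha_0^2\chi_z^2+(\chi-\beta)^2+k^2\alpha_0^2\chi^2+\frac{\beta_z^2}{k^2}\Big]-2j\big[\chi_z(\chi-\beta)-\chi\beta_z\big]+B_z ,
\end{equation}
where $B=T^2\alpha_0\alpha_{0,z}\chi^2+j(\chi^2-2\chi\beta)$ vanishes at $z=0$. We have $0\le j\le T^2\alpha_0$. The upper bound is equivalent to $T\le z(1+T)^2$, which follows from $T\le z$. The squares in~\eqref{sos} therefore dominate the mixed terms, and $q_1\ge B_z$. Since $\frac12\le\alpha_0\le1$, and $j$ and $\alpha_{0,z}$ are bounded, there is an absolute constant $A$ such that
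\begin{equation}\label{bt}
\int_0^tq_1\,dz\ge B(t)\ge-A\,q_0(t)\qquad(t\ge1).
\end{equation}

Now let $M<1$, and choose $t_0\ge1$ with $\tanh t_0\ge(1+M)/2$. For $z\ge t_0$ we have $q_M\ge(1-M/T)q_0\ge\frac12(1-M)q_0$. Given $t\in[t_0,\Lambda]$, we use this bound on $[t,\Lambda]$. On $[0,t]$ we use $q_M=Mq_1+(1-M)q_0$ and~\eqref{bt}. The result is
\begin{equation}
\int_0^\Lambda q_M\,dz\ge\frac{1-M}{2}\int_0^\Lambda q_0\,dz-A\,q_0(t).
\end{equation}
Averaging over $t\in[t_0,\Lambda]$ and using $q_0\ge0$, we obtain~\eqref{wall} for all $\Lambda\ge t_0+2A/(1-M)$.

\subsection{The thin annulus}

Here we complete (A) by proving stability for $w_R^2\le L^3/2$. Put $\kappa=\nu_0-L=w_R/L$, so that $\kappa^2\le L/2$ and $|x_0|=\frac12\ln(\nu_0/L)\le\kappa/2L$. We choose the frame
\begin{equation}
\nu=L\,\frac{\int f^2dx}{\int r^2f^2dx},
\end{equation}
for which $F(0)=0$. We have $\nu>L$ because $r<1$. We have $\nu<\nu_0$ because $\int wf^2dx=\int(f'^2+\sigma f^2)dx>0$. The expression~\eqref{bracket} is then at least $2L-\kappa^2>0$, so~\eqref{Fbound} still holds. Also $F>0$ for all $x<0$, since $U$ changes sign only once.

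Suppose that $F$ first reaches $f^2$ at a point $x_*\in(x_0,0)$. Comparing derivatives there gives $p(x_*)\le U(x_*)\le U(x_0)\le\kappa$. Since $p$ decreases, $f^2\le f^2(x_*)e^{\kappa^2/L}$ on $[x_*,0]$. Using $-U\le\kappa$, we find
\begin{equation}
F(x_*)=-2\int_{x_*}^0f^2U\,dx\le\frac{\kappa^2}{L}e^{\kappa^2/L}f^2(x_*)\le\frac{\sqrt e}{2}f^2(x_*)<f^2(x_*),
\end{equation}
a contradiction. Thus $0<F<f^2$ everywhere, and~\eqref{hole} applies with $x_1=0$. Strict positivity follows as in the main text.

\subsection{Convergence of the chiral frequencies}

We finally prove (C). Fix $u$, $n$ and $\nu/L$, and rescale $\varrho=f^2/L^2$ and $a=L\alpha$. Then
\begin{equation}\label{scaled}
\frac{Q_n}{L^2}=D+4\int\varrho\,\frac UL\,a\beta\,dx,\qquad
D=\int\varrho\Big[\frac{a'^2+n^2a^2}{L^2}+2r^2\varrho a^2+\beta^2+\frac{\beta'^2}{n^2}\Big]dx ,
\end{equation}
where $U/L$ is a fixed bounded function. Let $Q_\infty$ be the form obtained by dropping the $1/L^2$ term and replacing $\varrho$ with $\varrho_\infty=1/u-1/r^2$ on $(x_0,0)$. Its minimum over $a$ is a positive multiple of $Q_n^{\text{EFT}}$.

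We first show that the hole and the wall layer do not contribute to the mixed term when $D=1$. Constants below are independent of $L$. By~\eqref{P2}, $\varrho$ is comparable to $x-x_0$ on $[x_0+\ell,-1/L]$. The Cauchy-Schwarz inequality then gives $\beta^2\lesssim1+|\ln(x-x_0)|$ there. For any subset $\mathcal E$ of this interval,
\begin{equation}\label{tight}
\int_{\mathcal E}\varrho|a\beta|\,dx\le\Big(\int_{\mathcal E}\varrho^2a^2dx\Big)^{1/2}\Big(\int_{\mathcal E}\beta^2dx\Big)^{1/2},
\end{equation}
which is uniformly small when $\mathcal E$ has small measure.

For $y\le x_0+2\ell$, Eqs.~\eqref{P1} and~\eqref{P2} give
\begin{equation}
p(y)\ge p_*\equiv\frac1{2\ell}\ln\frac{\varrho(x_0+3\ell)}{\varrho(x_0+2\ell)}\gtrsim\frac1\ell .
\end{equation}
For any test function $b$,
\begin{equation}
\varrho b^2(y)=\int_{-\infty}^y2\varrho\,(pb^2+bb')\,dx\ge\int_{-\infty}^y\varrho\,\Big(p_*b^2-\frac{b'^2}{p_*}\Big)dx .
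\end{equation}
Averaging over $y\in[x_0+\ell,x_0+2\ell]$ yields
\begin{equation}\label{hardy}
\int_{-\infty}^{x_0+\ell}\varrho b^2dx\lesssim\int_{x_0+\ell}^{x_0+2\ell}\varrho b^2dx+\ell^2\int\varrho b'^2dx .
\end{equation}
For $b=a$ the right side is $O(\ell^{-1}+\ell^2L^2)=O(L^{4/5})$. For $b=\beta$ it is $O(\ell^2\ln L)=O(L^{-6/5}\ln L)$. The product tends to zero, and hence so does $\int_{x<x_0+\ell}\varrho|a\beta|\,dx$.

At the wall, $-p\gtrsim L$ on $[-2/L,0)$, and $\varrho$ is comparable to $1$ on $[-2/L,-1/L]$. The mirror image of~\eqref{hardy}, with $\ell$ replaced by $1/L$, gives $\int\varrho a^2dx=O(1)$ and $\int\varrho\beta^2dx=O(1/L)$ on $x>-1/L$. This layer is also negligible.

Now let $\nu$ lie in the EFT interval $I_n$, and suppose that $Q_n$ fails to be positive definite along a sequence $L\to\infty$. Then there are test functions with $D=1$ whose mixed term is at most $-1+o(1)$. On compact subsets of $(x_0,0)$, along a subsequence, $\beta$ converges uniformly and weakly in $H^1$, and $a$ converges weakly in $L^2$. By~\eqref{tight} and the two layer estimates, the mixed term converges to that of $Q_\infty$. Its limit is at most $-1$, so the limiting $\beta$ is nonzero. By lower semicontinuity, the remaining part of $Q_\infty$ is at most $1$. Hence $Q_\infty\le0$ on this pair, contradicting $\nu\in I_n$.

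Conversely, let $\nu$ lie outside the closure of $I_n$. Then $Q_\infty<0$ on some pair. By density we may take $a$ smooth with compact support in the annulus, and $\beta$ smooth and constant near both edges. Extend $\beta$ into the hole as a constant. Equations~\eqref{P1}, \eqref{P2}, and~\eqref{hardy} with $b=1$ show that $\varrho\to\varrho_\infty$ in $L^1$, with $\varrho_\infty=0$ in the hole. So $Q_n/L^2\to Q_\infty<0$ on this pair.

The interval on which $Q_n$ is positive, measured in units of $L$, therefore converges to its EFT counterpart. Its endpoints converge as well, which proves (C).

\twocolumngrid

\end{document}
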